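# Optimal uniform recovery of noisy functional data by PCA, without finite rank or eigengaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $T$ curves at $p$ common points, with Gaussian noise that may be correlated along the grid. Existing uniform guarantees for recovering the curves by principal components require a finite-dimensional signal whose smallest nonzero eigenvalue is sufficiently large. We remove both requirements. PCA with a data-driven number of components satisfies an oracle inequality, uniformly over all curves and grid points. The curves may be infinite-dimensional, non-Gaussian and serially dependent. For sub-Gaussian curves with eigenvalue decay $j^{-\nu}$, $\nu>1$, and delocalised eigenvectors, the error is of order $\min(p,T)^{-(\nu-1)/(2\nu)}\sqrt{\log(p+T)}$. We show that this rate, including the logarithm, is minimax on a natural class containing these models. We also improve the known rates for the estimator of Hörmann and Jammoul, under weaker assumptions on the signal than theirs.

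## 1. Introduction

We observe
$$Y=X+U\in\mathbb R^{p\times T},\qquad X_{it}=X_t(s_i),\qquad p,T\ge2,$$
with columns $y_t=x_t+u_t$. Throughout,
$$N=p+T,\qquad n=\min(p,T),\qquad \ell=\log N,$$
and the noise satisfies the following condition, which is implied by Assumption 1 of [1].

**(N)** The $u_t$ are i.i.d. $\mathcal N(0,\Sigma)$ and independent of $X$, and $\max_i\sum_j|\Sigma_{ij}|\le\sigma^2$ for some $\sigma>0$.

The PCA estimator with $L$ components is the rank-$L$ truncated singular value decomposition of $Y$. We write $s_k(\cdot)$ for singular values, $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_{\max}$ for the largest absolute entry. The letters $C,c$ denote positive absolute constants.

### Previous results

Let $\lambda_j$ be the eigenvalues of the covariance operator of the curves, and let $\hat\gamma_L=s_L(Y)^2/T$. Hörmann and Jammoul [1] assume that the curves lie in a space of dimension $L$, with $L$ fixed or growing subpolynomially. They also assume $\lambda_j\gtrsim j^{-\nu}$ for $j\le L$, and $p/\hat\gamma_L=O_P(\chi)$ with $\chi$ a power of $L$. For each $t$ they prove
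$$\max_i|\hat X_{it}-X_{it}|=O_P\Big(\chi^2L^{(5+\nu)/2}\big(T^{-1/4}+T^{1/4}p^{-1/2}\big)\Big).\tag{1}$$
Taking the maximum over $t$ costs a further factor.

The best later bound for this problem that I know is due to Ofner and Hörmann [2, Corollary 1]. For one curve, under mixing, exponential tail and regularity conditions, they obtain
$$O_P\Big(\frac{L}{\lambda_L}\sqrt{\frac1p+\frac{\log p}T}\Big).\tag{2}$$
The rank must again be finite. With the Brownian decay $\lambda_j\asymp j^{-2}$, this bound tends to zero only if $L=o(n^{1/6})$.

The factor model literature, starting from uniform bounds such as [3], now covers weak factors [4, 5, 6] and an overestimated number of factors [7]. In particular, Fan, Yan and Zheng [6] prove row-wise bounds that allow correlated noise and any condition number. They assume exact rank, independent factors, and a smallest singular value exceeding the noise level by a factor $\sqrt\ell$.

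Entrywise and row-wise bounds for incoherent low-rank matrices appear in [8, 9, 10]. In that setting Tran and Vu [9] remove the assumptions on gaps and on the condition number. For high-rank matrices there are Frobenius-norm bounds [11], and entrywise bounds for truncations of kernel matrices [12]. Mean-square comparisons with the best linear predictor in spiked models appear in [13].

### What is new

1. Theorem 1 bounds the maximal error of PCA by the pointwise risk of a linear predictor that knows the covariance. It needs no finite rank, eigengap, lower bound on eigenvalues or smoothness.
2. Theorem 2 and Corollary 3 give matching lower bounds. Brownian curves, which (1) and (2) do not cover, are recovered at rate $n^{-1/4}\sqrt\ell$. For delocalised signals of rank $L$, the factor $L/\lambda_L$ in (2) becomes $\sqrt L$ up to logarithms, and the bound is uniform in $t$.
3. Theorem 4 is an entrywise perturbation bound for an arbitrary signal matrix. It improves (1) and (2) for the original estimator, with no assumption on the dependence between curves (Corollary 5).

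As in the main theorems of [1], the noise is Gaussian, whereas [2] and [6] allow other noise laws. Theorem 1 needs a known upper bound on $\sigma$, and its moment and dependence conditions are not implied by those of [1]. Corollary 5 needs neither that bound nor those conditions.

The proofs use the Neumann series device of [14], ridge leverage scores [15], and leave-out arguments as in [5, 8]. They also use a continuity argument of the kind used for local laws of random matrices [17]. The criterion (3) below is modelled on the relative rank of Jirak and Wahl [16].

## 2. Results

For a matrix $M$, let $M_{>\tau}$ be the part of its singular value decomposition with singular values exceeding $\tau$.

**The estimator.** Fix $\tau\ge24\sigma\sqrt N$ and put $\gamma_k=s_k(Y)^2/\tau^2$. Let $\hat\theta$ be the smallest minimiser over $[1,2]$ of
$$R(\theta)=\sum_{k:\gamma_k>1/2}\frac1{|\gamma_k-\theta|}.\tag{3}$$
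Set $\hat X=Y_{>\tau\sqrt{\hat\theta}}$. This is ordinary PCA with $\#\{k:\gamma_k>\hat\theta\}$ components. The constant $24$ is not optimised.

**Assumptions on the signal.**

**(M)** The $x_t$ are identically distributed, with $\Gamma=Ex_1x_1^\top$. For some $q\ge4$ and $\kappa\ge\sqrt q$,
$$\|v^\top x_1\|_{L^q}\le\kappa\,(v^\top\Gamma v)^{1/2}\quad\text{for all }v.$$

Put $\omega=\kappa N^{4/q}$, and note that $\omega^2\ge qe^{8\ell/q}\ge\ell$. We call the curves *sub-Gaussian* if (M) holds for all $q\ge4$ with $\kappa=K\sqrt q$. In that case $q=4\ell$ gives $\omega=2eK\sqrt\ell$.

The coefficient $\beta(m)$ of a sequence is the largest, over $t$, total variation distance between the joint law of $(x_s)_{s\le t}$ and $(x_s)_{s\ge t+m}$ and the product of their laws.

**(D)** There are an integer $m\ge1$ and a random matrix $X'$, with $(X,X')$ independent of $U$. The columns of $X'$ each have the law of $x_1$, and their coefficient $\beta(m)$ satisfies
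$$T\beta(m)+P(\|X-X'\|_F>\sigma N^{-2})\le\delta.$$

For independent curves take $m=1$ and $\delta=0$. For geometrically $\beta$-mixing curves take $X'=X$, $m=O(\ell)$ and $\delta=1/N$.

Condition (D) also covers the Bernoulli shifts of [1] when their coupling error decays geometrically in mean square, uniformly over the grid. To see this, replace the innovations at lags $\ge m$ by fresh independent copies for each $t$. Then $\beta(m)=0$, and for fixed $\sigma$ Markov's inequality gives $\delta=1/N$ with $m=O(\ell)$.

**The oracle risk.** For $\Lambda\succeq0$, completing the square gives
$$[\Lambda(I+\Lambda)^{-1}]_{ii}=\min_{v+w=e_i}\big(\|v\|^2+w^\top\Lambda w\big),\tag{4}$$
with the minimum at $w=(I+\Lambda)^{-1}e_i$. Define
$$\rho^2(\lambda)=\max_i\lambda[\Gamma(\Gamma+\lambda I)^{-1}]_{ii}=\max_i\min_v\big\{E(X_{i1}-v^\top x_1)^2+\lambda\|v\|^2\big\}.$$
This is the worst pointwise mean squared error of the best linear predictor when $\Gamma$ is known and the noise is white with variance $\lambda$. The effective dimension is
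$$d(\lambda)=1+\operatorname{tr}\Gamma(\Gamma+\lambda I)^{-1}\le1+p\rho^2(\lambda)/\lambda.\tag{5}$$

**Theorem 1.** There are absolute constants $\epsilon,C>0$ with the following property. Assume (N), (M) and (D). Put $\lambda=\tau^2/T$ and suppose that
$$m^2\ell^2\omega^4\,d(\lambda)\le\epsilon^2T.\tag{6}$$
Then, with probability at least $1-C/N-C\delta$,
$$\|\hat X-X\|_{\max}\le C\omega\Big(\rho(\lambda)+\sigma\sqrt{\ell/T}\Big).$$

For sub-Gaussian curves with $m=O(\ell)$, condition (6) asks only that $d(\lambda)$ be at most a small multiple of $T/\ell^6$.

For the lower bounds, let $\mathcal H_J$ be the set of covariance matrices of rank $J$ such that $\max_i\Gamma_{ii}\le4\sigma^2J/n$ and the projector onto the range of $\Gamma$ has diagonal entries at most $16J/p$.

**Theorem 2.** Let the $x_t$ be i.i.d. $\mathcal N(0,\Gamma)$, and let $\Sigma=\sigma^2I$.

(a) For every $\Gamma$ and every estimator $\tilde X$, even one that uses $\Gamma$,
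$$P\Big(\|\tilde X-X\|_{\max}\ge\rho(\sigma^2)\sqrt{\log T}\Big)\ge1-e^{-cT^{1/3}}.$$

(b) If $C\ell\le J\le n/16$, then
$$\inf_{\tilde X}\sup_{\Gamma\in\mathcal H_J}P\Big(\|\tilde X-X\|_{\max}\ge c\sigma\sqrt{J\ell/n}\Big)\ge1-C/N.$$

For $\nu>1$ and $A>0$, define
$$\mathcal G(\nu,A)=\big\{\Gamma:\ \rho^2(\lambda)\le A(\lambda/p)^{1-1/\nu}\text{ for }0<\lambda\le p\big\}.$$
For a suitable $A$, this class contains the following two standard models.

* **Eigenvalue decay.** Suppose $\Gamma/p$ has eigenvalues $\lambda_j\lesssim j^{-\nu}$, and its unit eigenvectors have entries $O(p^{-1/2})$. Then $\rho^2(\lambda)\lesssim\sum_j\min(\lambda_j,\lambda/p)\lesssim(\lambda/p)^{1-1/\nu}$.
* **Rough curves.** Suppose $s_i=i/p$ and $E|X_t(s)-X_t(s')|^2\lesssim|s-s'|^{\nu-1}$. Let $v$ average $k=\lceil p(\lambda/p)^{1/\nu}\rceil$ consecutive points including $s_i$. Then $\rho^2(\lambda)\lesssim((k-1)/p)^{\nu-1}+\lambda/k\lesssim(\lambda/p)^{1-1/\nu}$. No condition on eigenfunctions is needed. Brownian motion, and every process with a Lipschitz covariance, satisfies this with $\nu=2$.

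**Corollary 3.** Let the curves be sub-Gaussian, and let (N) and (D) hold with $m=O(\ell)$ and $\delta\to0$. Take $\tau=24\sigma\sqrt N$. Let $n\to\infty$ with $\ell=n^{o(1)}$, and keep $\sigma,K,A,\nu$ fixed.

(a) Uniformly over $\Gamma\in\mathcal G(\nu,A)$,
$$\|\hat X-X\|_{\max}=O_P\big(n^{-(\nu-1)/(2\nu)}\sqrt\ell\big).$$
This is the minimax rate on that class. The estimator uses neither $\nu$ nor $A$.

(b) Suppose $\Gamma$ has rank $L=o(T/\ell^6)$ and the projector onto its range has diagonal entries at most $AL/p$. Then, whatever the nonzero eigenvalues,
$$\|\hat X-X\|_{\max}=O_P\big(\sqrt{L\ell/n}+\ell/\sqrt T\big).$$
This is the minimax rate if $A\ge16$ and $C\ell\le L\le n/16$.

(c) In the model of Theorem 2, suppose that $p=O(T)$, $d(\sigma^2)=o(T/\ell^4)$ and $\rho^2(\sigma^2)\ge\sigma^2\ell/T$. Then
$$\|\hat X-X\|_{\max}=O_P\big(\rho(\sigma^2)\sqrt{\log T}\big).$$
For each such $\Gamma$, no estimator has a better rate, even if it knows $\Gamma$.

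The class in (a) imposes no smoothness along the grid. If smoothness is known and $p\gg T$, smoothing each curve separately can be faster.

The last two results need no stochastic model for the curves.

**Theorem 4.** Let $X$ be any deterministic matrix, assume (N), and let $\tau\ge12\sigma\sqrt N$. Put
$$a^2=\max_i[XX^\top(XX^\top+\tau^2I)^{-1}]_{ii},\qquad b_t^2=[X^\top X(X^\top X+\tau^2I)^{-1}]_{tt},\qquad d_X=\sum_tb_t^2.$$
Let $\eta,\eta'\ge1$ and $\mathcal T\subset\{1,\dots,T\}$. With probability at least $1-e^{-N}-pe^{-\eta}-|\mathcal T|e^{-\eta'}$, for all $i$ and all $t\in\mathcal T$,
$$|(Y_{>\tau}-X_{>\tau})_{it}|\le C\tau\Big(a+\frac{\sigma\sqrt\eta}\tau\Big)\Big(b_t+\frac{\sigma\sqrt{d_X+\eta'}}\tau\Big).$$

**Corollary 5.** Assume (N) with $\sigma$ fixed, $\operatorname{rank}X\le L$, and $\max_tE\sup_sX_t(s)^2=O(1)$. Suppose that $p/\hat\gamma_L=O_P(\chi)$ for a deterministic sequence with $1\le\chi=o(n)$. Put
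$$r_T=\frac\chi{\sqrt n}+\sqrt{\frac{\chi\log p}T}.$$
Then the PCA estimator $\hat X^L$ with $L$ components satisfies
$$\max_i|\hat X^L_{it}-X_{it}|=O_P(r_T)\quad\text{for each }t,$$
$$\|\hat X^L-X\|_{\max}=O_P(r_T)\Big(\sqrt{\log T}+\max_t\|x_t\|/\sqrt p\Big).$$

The condition $\chi=o(n)$ holds whenever (1) tends to zero. With $\chi\asymp1/\lambda_L$, the rate $r_T$ improves (2) by a factor of order at least $L$.

### Standard tools

We use the following facts.

* A $k\times k'$ standard Gaussian matrix has norm at most $\sqrt k+\sqrt{k'}+u$. If $k\ge k'$, its smallest singular value is at least $\sqrt k-\sqrt{k'}-u$. Each statement fails with probability at most $e^{-u^2/2}$ [18].
* For a standard Gaussian vector, $\operatorname{Var}f\le E\|\nabla f\|^2$. A $1$-Lipschitz $f$ exceeds its mean, or its median, by more than $u$ with probability at most $e^{-u^2/2}$ [19].
* Consider $k$ independent positive semidefinite $p\times p$ matrices with norms at most $K$ and means between $I/2$ and $I$. Their average lies between $I/4$ and $2I$, except with probability $2pe^{-ck/K}$ (matrix Chernoff inequality [20]).

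Write $U=\Sigma^{1/2}Z$ with $Z$ standard Gaussian, and note that $\|\Sigma\|\le\sigma^2$. Let $\Omega=\{\|Z\|\le3\sqrt N\}$. The first fact gives $E(\|Z\|-\sqrt{2N})_+^{2N}\le2^NN!\le(2N)^N$, and
$$P(\Omega^c)\le e^{-N},\qquad E\|Z\|^k\le(3\sqrt N)^k\quad(k\le2N).\tag{7}$$

## 3. Proofs of Theorem 4 and Corollary 5

Rescale so that $\tau=1$. Let $\mathcal X=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}$, and define $\mathcal U$ and $\mathcal Y$ likewise. Put
$$\mathcal P=\mathbf 1\{|\mathcal Y|>1\},\qquad\mathcal A=|\mathcal X|(I+\mathcal X^2)^{-1/2}.$$
Let $V$ be the inverse of $\mathcal Y$ on the range of $\mathcal P$, extended by zero, so that $\|V\|\le1$.

For a coordinate vector $e$, put $a_e=a$ if $e=e_i$ with $i\le p$, and $a_e=b_t$ if $e=e_{p+t}$. Then $\|\mathcal Ae\|\le a_e$ and $\|\mathcal A\|_F^2=2d_X$. Since $d_X\le pa^2$, we also have $\sigma\sqrt{d_X}\le a$.

In the next lemma, $N$ may be any integer with $N\ge p+T$ and $12\sigma\sqrt N\le1$.

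**Lemma 6.** Fix a coordinate vector $e$ and $\eta\ge1$. On $\Omega$, outside an event of probability $e^{-\eta}$, every decomposition $e=v+w$ satisfies
$$\|\mathcal{PY}w\|\le\|\mathcal Xw\|+\|v\|+C\big(a_e+\sigma\sqrt{d_X+\eta}\big).$$

*Proof.* On $\Omega$ we have $\|\mathcal U\|\le1/4$. Since $\mathcal Yw=\mathcal Xw-\mathcal Uv+\mathcal Ue$, it suffices to bound $\|\mathcal{PU}e\|$.

We have $\mathcal P=V\mathcal X+V\mathcal{PU}$, so $\|V\mathcal X\|\le5/4$. Splitting any vector as $h=\mathcal A^2h+(I+\mathcal X^2)^{-1}h$ gives $\|V\mathcal Xh\|\le3\|\mathcal Ah\|$. Hence $\|\mathcal Ph\|\le3\|\mathcal Ah\|+\|\mathcal{PU}h\|$. Iterating,
$$\|\mathcal{PU}e\|\le3\sum_{k\ge1}\|\mathcal A\,\mathcal U^ke\|.$$
The terms with $k>N$ contribute at most $C\sigma\sqrt N4^{-N}\le C\sigma$. For $k\le N$ we treat means and fluctuations separately.

*Means.* Odd powers of $\mathcal U$ have mean zero. By right orthogonal invariance, $E(U^\top U)^j$ is a multiple of the identity. By (7), the multiple is at most $16^{-j}$.

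By Isserlis' formula, $E(UU^\top)^j$ is a sum over pairings of terms
$$T^{k_0}\Big(\prod_{l\ge1}\operatorname{tr}\Sigma^{j_l}\Big)\Sigma^{j_0},\qquad\sum_{l\ge0}j_l=j,$$
whose exponents depend only on the pairing. Indeed, each internal row index occurs twice, so the covariance factors form one path and some cycles.

By (N), the maximal absolute row sum of each term is at most its value for $\Sigma=\sigma^2I$. For that $\Sigma$, all terms are positive multiples of $I$, and they sum to $\sigma^{2j}E(ZZ^\top)^j\preceq16^{-j}I$. Thus the symmetric matrix $E(UU^\top)^j$ has absolute row sums at most $16^{-j}$. For both types of coordinate vector it follows that
$$\|\mathcal A(E\,\mathcal U^k)e\|\le4^{-k}a_e.$$

*Fluctuations.* Let $\Psi(Z)=\sum_{k=1}^N\|\mathcal A(\mathcal U^k-E\,\mathcal U^k)e\|$. The differential of $Z\mapsto\mathcal U^ke$, from the Frobenius norm to the Euclidean norm, has norm at most $\sigma k(\sigma\|Z\|)^{k-1}$. The Poincaré inequality for each coordinate of $\mathcal A\,\mathcal U^ke$, together with (7), gives
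$$E\Psi\le\|\mathcal A\|_F\,\sigma\sum_kk4^{1-k}\le3\sigma\sqrt{d_X}.$$
On the convex set $\Omega$, the function $\Psi$ is $2\sigma$-Lipschitz. Extend it from $\Omega$ to the whole space with the same Lipschitz constant. The extension exceeds $12\sigma\sqrt{d_X}$ with probability at most $1/4+e^{-N}<1/2$, so its median is at most that value. Gaussian concentration gives $\Psi\le12\sigma\sqrt{d_X}+2\sigma\sqrt{2\eta}$ on $\Omega$, outside an event of probability $e^{-\eta}$. ∎

*Proof of Theorem 4.* Let $e=e_i$ and $e'=e_{p+t}$. Put $v=\mathbf 1\{|\mathcal X|>1\}e$ and $w=e-v$, and define $v',w'$ likewise. Both $\|v\|$ and $\|\mathcal Xw\|$ are at most $\sqrt2\|\mathcal Ae\|$.

Let $r=a+\sigma\sqrt\eta$ and $r'=b_t+\sigma\sqrt{d_X+\eta'}$. By Lemma 6 and a union bound, with the stated probability,
$$\|v\|+\|\mathcal Xw\|+\|\mathcal{PY}w\|\le Cr,\qquad\|v'\|+\|\mathcal Xw'\|+\|\mathcal{PY}w'\|\le Cr'.$$
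The matrix $\mathcal E=\mathcal{PY}-\mathcal X=\mathcal U-(I-\mathcal P)\mathcal Y$ therefore satisfies $\|\mathcal E\|\le2$, $\|\mathcal Ew\|\le Cr$ and $\|\mathcal Ew'\|\le Cr'$. Since $w^\top\mathcal Xw'=(X-X_{>1})_{it}$,
$$(Y_{>1}-X_{>1})_{it}=v^\top\mathcal Ev'+v^\top\mathcal Ew'+w^\top\mathcal Ev'+(\mathcal{PY}w)^\top V(\mathcal{PY}w').$$
Each term is at most $Crr'$ in modulus. ∎

*Proof of Corollary 5.* Take $\tau=12\sigma\sqrt N$. We have $s_L(Y)^{-2}=O_P(\chi/(pT))=o_P(1/N)$, and $\|U\|\le\tau/4$ on $\Omega$. By Weyl's inequality, with probability tending to one,
$$s_L(X)\ge s_L(Y)/2>\tau>s_{L+1}(Y).$$
On this event $X_{>\tau}=X$ and $Y_{>\tau}=\hat X^L$. Moreover,
$$a^2\le\frac{\sum_t\sup_sX_t(s)^2}{s_L(X)^2}=O_P(\chi/p),\qquad b_t^2\le\frac{\|x_t\|^2}{s_L(X)^2},\qquad d_X\le pa^2=O_P(\chi).$$
Apply Theorem 4 conditionally on $X$, with $\eta=\log p+u$ and $\eta'=\log|\mathcal T|+u$ for a large constant $u$. The resulting bound is
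$$O_P\Big(\big(\sqrt{\chi N/p}+\sqrt{\log p}\big)\sqrt{\chi/T}\Big)\Big(1+\sqrt{\log|\mathcal T|}+\max_{t\in\mathcal T}\|x_t\|/\sqrt p\Big).$$
Now take $\mathcal T=\{t\}$ or $\mathcal T=\{1,\dots,T\}$. ∎

## 4. Proof of Theorem 1

For a delocalised signal of effective dimension $d$, the term $\tau ab_t$ in Theorem 4 has order $\sigma d/\sqrt n$. We need $\sigma\sqrt{d/n}$. To gain the factor $\sqrt d$, we compare $\hat X_{it}$ with the estimate obtained by applying to $y_t$ a projector computed without the curves near time $t$.

Rescale so that $\tau=1$, and hence $\lambda=1/T$. Write $\rho=\rho(\lambda)$ and $d=d(\lambda)$, and put
$$D=I+T\Gamma,\qquad r=\sqrt T\rho+\sigma\sqrt\ell,\qquad\Delta=\omega r/\sqrt T,\qquad b=\omega\sqrt{d/T}.$$
The claim is that $\|\hat X-X\|_{\max}\le C\Delta$. By (5), $\sigma\sqrt d\le r$. Together with (6) and $\sigma\le T^{-1/2}$, this gives
$$m\ell\omega b\le\epsilon,\qquad\omega\sigma\le b,\qquad\sigma b\le\Delta.\tag{8}$$
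The constants $C$ below do not depend on $\epsilon$, which is taken sufficiently small.

Call $\theta\in[1,2]$ *admissible* if
$$2+R(\theta)\le\frac{\epsilon T}{m^2\omega^2\ell}.$$

**Proposition 7.** Assume (N), (M) and (6), and let $\beta(m)$ be the coefficient of $(x_t)$ itself. With probability at least $1-C/N-CT\beta(m)$, we have $\#\{k:\gamma_k>1/4\}\le C\omega^2d$, and
$$\|Y_{>\sqrt\theta}-X\|_{\max}\le C\Delta\quad\text{for every admissible }\theta.$$

We use the following notation.

* $B_t=\{s\in\{1,\dots,T\}:|s-t|<m\}$. The matrix $Y_{B_t}$ consists of the columns in $B_t$. A superscript $(t)$ means that these columns are deleted.
* $S=YY^\top$, $S_t=Y^{(t)}Y^{(t)\top}$ and $\Pi_t=\mathbf 1\{S_t>1/2\}$.
* $\mu_1\ge\dots\ge\mu_p$ and $\phi_1,\dots,\phi_p$ are the eigenvalues and orthonormal eigenvectors of $S_t$, and $Q_k=\sum_{j\le k}\phi_j\phi_j^\top$ for $0\le k\le p$. Their dependence on $t$ is suppressed.

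We work on $\Omega$, where $\|U\|\le1/8$. Steps 1 and 2 construct the good event. Steps 3 and 4 are deterministic.

### Step 1. Sample covariance and row estimates

Put $w_i=D^{-1}e_i$ and $v_i=e_i-w_i$. By (4),
$$\|v_i\|^2+Tw_i^\top\Gamma w_i\le T\rho^2\le r^2.\tag{9}$$
Let $E_t$ be the event that $\|D^{-1/2}x_t\|\le b$ and $\max_i|w_i^\top x_t|\le\omega\rho$. By (M) and Minkowski's inequality, $\|D^{-1/2}x_t\|$ has $L^q$ norm at most $\kappa\sqrt{d/T}$. Markov's inequality then gives $P(E_t^c)\le(p+1)N^{-4}\le N^{-3}$.

Let $\bar x_t=x_t\mathbf 1_{E_t}$. By the Cauchy–Schwarz inequality and (6),
$$0\preceq\Gamma-E\bar x_t\bar x_t^\top\preceq\kappa^2N^{-3/2}\Gamma\preceq\Gamma/2.$$
Hence the matrices $D^{-1/2}(I+T\bar x_t\bar x_t^\top)D^{-1/2}$ have means between $I/2$ and $I$. Their norms are at most $1+\omega^2d$. The scalars $(w_i^\top\bar x_t)^2$ are at most $\omega^2\rho^2$ and have means at most $\rho^2$.

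Split the times into the $m$ residue classes modulo $m$. Each class has $k\ge T/(2m)$ elements, and its law is within $k\beta(m)$ of the i.i.d. law in total variation. Apply the matrix and scalar Chernoff inequalities in each class, using $T/(m\omega^2d)\ge\ell/\epsilon^2$. Outside an event of probability $C/N+T\beta(m)$, we obtain
$$\max_t\|D^{-1/2}x_t\|\le b,\qquad I+XX^\top\succeq D/4,\qquad\max_i\|X^\top w_i\|\le2r.\tag{10}$$

We draw three consequences. First, $I+X^{(t)}X^{(t)\top}\succeq(1/4-2mb^2)D\succeq D/8$, while $X^{(t)}X^{(t)\top}\preceq2S_t+I$. Therefore
$$D\preceq C(I+S_t).\tag{11}$$

Second, $\operatorname{tr}XX^\top(I+XX^\top)^{-1}\le4Tb^2=4\omega^2d$. Since $\gamma_k>1/4$ implies $s_k(X)>3/8$,
$$\operatorname{rank}\Pi_t\le\#\{k:\gamma_k>1/4\}\le C\omega^2d.\tag{12}$$

Third, apply Lemma 6 to $\sqrt2\,Y^{(t)}$, conditionally on $X$, with $\eta=3\ell$. By (4), (9) and (10), the quantity $a$ for the matrix $\sqrt2X^{(t)}$ is at most $Cr$. Outside a further event of probability $1/N$, for all $i$ and $t$,
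$$\|S_t^{1/2}\Pi_tw_i\|\le Cr,\qquad\text{and hence}\qquad\|\Pi_te_i\|\le Cr.\tag{13}$$

### Step 2. Estimates for the deleted columns

The law of $(x_t,X^{(t)})$ is within $3\beta(m)$ of the product of its marginals. Indeed, decoupling the past, $x_t$ and the future costs $2\beta(m)$, and restoring the joint law of past and future costs $\beta(m)$.

Under the product law, any vector $h$ that is a function of $Y^{(t)}$ satisfies
$$|h^\top x_t|\le\omega\|\Gamma^{1/2}h\|,\qquad|h^\top u_t|\le\omega\sigma\|h\|,\tag{14}$$
except with probability $2N^{-4}$. For each $t$, apply this simultaneously to the $O(N^2)$ vectors
$$\phi_k,\qquad Q_ke_i,\qquad(I-Q_k)e_i,\qquad S_t(I-Q_k)e_i,\qquad S_t^\dagger Q_ke_i,$$
where $\dagger$ denotes the pseudoinverse. The total failure probability is at most $C/N+3T\beta(m)$. By (11), these vectors also satisfy
$$|h^\top y_t|\le C\omega T^{-1/2}\|(I+S_t)^{1/2}h\|.\tag{15}$$

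The vectors $u_s$ with $s\in B_t$ are independent of each other and of $Y^{(t)}$. We use Gaussian tail bounds, (8), (12) and $m^2\le T$. Outside a further event of probability $C/N$, for all $i,t,k$ and all $s,s'\in B_t$,
$$\|U^\top e_i\|\le2\sigma\sqrt T,\qquad\|\Pi_tu_s\|\le Cb,\qquad|u_s^\top(I-Q_k)u_{s'}|\le b\ \text{ if }s\ne s'.\tag{16}$$

On the resulting event, the following hold for all $i$ and $t$.

**(E1)** If $\mu_k>1/2$, then $(\phi_k^\top y_t)^2\le C\omega^2\mu_k/T$. This is (15).

**(E2)** If $Q_k\preceq\Pi_t$, then $|e_i^\top S_t^\dagger Q_ky_t|\le C\Delta$. This follows from (15) and (13).

**(E3)** If $Q=\mathbf 1\{S_t>\theta\}$ with $1/2\le\theta\le2$, then $|e_i^\top(Qy_t-x_t)|\le C\Delta$.

To prove this, write $(I-Q)e_i=(I-Q)v_i+w_i-Qw_i$. By (9), (11) and (13), $\sqrt T\|\Gamma^{1/2}(I-Q)e_i\|\le Cr$ and $\|Qe_i\|\le Cr$. Now apply (14) to the two terms of $e_i^\top Qu_t-e_i^\top(I-Q)x_t$.

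**(E4)** If $Q_k\succeq\Pi_t$, then
$$|e_i^\top(I-\Pi_t)y_t|+|e_i^\top S_t(I-Q_k)y_t|\le C(\Delta+\omega\sigma).$$

The first term is bounded by (E3) and $|U_{it}|\le\omega\sigma$. For the second, use (15) and
$$\|(I+S_t)^{1/2}S_t(I-Q_k)e_i\|\le\|S_t^{1/2}(I-\Pi_t)e_i\|\le\|v_i\|+\|Y^\top w_i\|\le Cr+2\sigma\sqrt T.$$

**(E5)** If $s\in B_t$, then $\|(I-\Pi_t)x_s\|\le Cb$ and $\|(S_t^\dagger)^{1/2}\Pi_ty_s\|\le Cb$. This follows from (10), (11) and (16).

We will combine these estimates with summation by parts. Let $k$ range over an interval of indices. If all initial partial sums of $(c_k)$, or all final partial sums, have modulus at most $H$, then
$$\Big|\sum_kf(\mu_k)c_k\Big|\le H\Big(\max_k|f(\mu_k)|+\sum_k|f(\mu_k)-f(\mu_{k+1})|\Big).\tag{17}$$

### Step 3. Resolvent estimates on a circle

Fix an admissible $\theta$ and put $g=1/(2+R(\theta))$. The spectrum of $S$ is at distance at least $g$ from $\theta$. Define
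$$G=(S-z)^{-1},\qquad G_t=(S_t-z)^{-1},$$
$$M_t^-=Y_{B_t}^\top(I-\Pi_t)G_tY_{B_t},\qquad M_t^+=Y_{B_t}^\top\Pi_tG_tY_{B_t}.$$
Since $G_t-G=GY_{B_t}Y_{B_t}^\top G_t$, we have
$$G_tY_{B_t}=GY_{B_t}(I+M_t^-+M_t^+).\tag{18}$$
Let $\|\cdot\|_1$ denote the maximal absolute column sum.

The matrix $M_t^-$ is analytic for $|z|>1/2$ and vanishes at infinity. For $|z|\ge3/4$ we have $\|(I-\Pi_t)G_t\|\le4$. Expand each entry of $M_t^-$ using $y_s=x_s+u_s$. Terms containing a signal vector are at most $Cb$ by (E5). Off-diagonal noise terms are at most $Cb$ by (16) and (17). Diagonal noise terms are at most $4/64$. Therefore
$$\|M_t^-\|_1\le1/16+Cmb\le1/8\qquad(|z|\ge3/4).\tag{19}$$

**Claim.** For all $t$ and all $z$ with $|z|=\theta$,
$$\|M_t^+\|_1\le C\epsilon/\ell,\qquad\|G_t\|\le T.\tag{20}$$

*Proof.* By conjugation it suffices to consider $z=\theta e^{\mathrm i\alpha}$ with $0<\alpha\le\pi$, and then let $\alpha\downarrow0$. Put
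$$f_\alpha(\mu)=\frac\mu{|\mu-z|^2}=\Big(\frac{(\mu-\theta)^2}\mu+4\theta\sin^2\frac\alpha2\Big)^{-1}.$$
This function increases on $(0,\theta]$, decreases on $[\theta,\infty)$, and is at most $C/\alpha^2$. Also,
$$\int_0^\pi f_\alpha(\mu)\,d\alpha=\frac{\pi\mu}{|\mu^2-\theta^2|}\le\frac\pi{|\mu-\theta|}.$$
Define the nonincreasing function
$$\Phi(\alpha)=\frac{\omega^2}T\Big(\sum_{\gamma_k>1/2}f_\alpha(\gamma_k)+\frac m{\max(\alpha,g)^2}\Big).$$
The sum is at most $R(\theta)+2R(\theta)^2\le2/g^2$. Admissibility gives
$$\int_0^\pi\Phi\le\frac{Cm\omega^2}{gT}\le\frac{C\epsilon}{m\ell},\qquad m\sup\Phi\le\frac Cg.\tag{21}$$

Suppose that $\max_t\|M_t^+\|_1\le1/8$ for all $\alpha\in[\alpha_0,\pi]$, where $\alpha_0>0$. Put $F(\alpha)=\max_s\|Gy_s\|$. On this interval, (18) and (19) imply
$$F(\alpha)\le\tfrac43\max_t\|G_ty_t\|,\qquad\|G_ty_s\|\le\tfrac54F(\alpha)\quad(s\in B_t).\tag{22}$$
By (E1) and (E5),
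$$\|G_ty_t\|^2\le C+\frac{C\omega^2}T\sum_{\mu_k>1/2}f_\alpha(\mu_k).$$

Interlacing gives $\gamma_{k+2m}\le\mu_k\le\gamma_k$, where $(\gamma_k)$ is extended by zeros. If $\gamma_k<\theta$, then $f_\alpha(\mu_k)\le f_\alpha(\gamma_k)$. If $\gamma_{k+2m}>\theta$, then $f_\alpha(\mu_k)\le f_\alpha(\gamma_{k+2m})$. At most $2m$ indices remain, and each contributes at most $C/\alpha^2$. Thus, for $\alpha\ge\max(\alpha_0,g)$,
$$F(\alpha)^2\le C(1+\Phi(\alpha)).\tag{23}$$
If $\alpha_0\le\alpha<g$, then $\|G\|\le1/g$ and $|z-\theta e^{\mathrm ig}|\le2g$. The resolvent identity gives $F(\alpha)\le3F(g)$. Since $\Phi$ is nonincreasing, (23) holds on all of $[\alpha_0,\pi]$.

By (E5), we also have $\|\Pi_tG_ty_s\|\le Cb/\alpha$ for $s\in B_t$. Combining this with (22) and (23),
$$\Big|\frac{d}{d\alpha}(M_t^+)_{ss'}\Big|\le2\|\Pi_tG_ty_s\|\,\|\Pi_tG_ty_{s'}\|\le C\Phi(\alpha)+C\min(1,b^2/\alpha^2).$$
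At $\alpha=\pi$, (E5) alone shows that each entry of $M_t^+$ is at most $Cb^2$. Integrating from $\pi$, and using (8) and (21), we get
$$\|M_t^+\|_1\le Cm\Big(b+\frac\epsilon{m\ell}\Big)\le\frac{C\epsilon}\ell\le\frac1{16}\qquad\text{on }[\alpha_0,\pi].$$

So the assumed bound $1/8$ holds strictly at $\alpha=\pi$, and improves to $1/16$ on any interval $[\alpha_0,\pi]$ where it holds. By continuity it holds on $(0,\pi]$, and so do all the estimates derived from it. Finally, (21)–(23) give
$$\|G_t\|\le\|G\|+\|GY_{B_t}\|\,\|G_tY_{B_t}\|\le C(1/g+m)\le T.$$
Letting $\alpha\downarrow0$ completes the proof of the claim. ∎

In particular, $|\mu_k-\theta|\ge1/T$ for all $k$ and $t$. For $z=\theta e^{\mathrm i\alpha}$ with $|\alpha|\le\pi$, put
$$\psi(\alpha)=\frac1{|\alpha|+1/T},\qquad\text{so that}\qquad\psi\ge c,\quad\int_{-\pi}^\pi\psi\le C\ell.$$
For $\mu>1/2$ we have $|\mu-z|^2\ge(\mu-\theta)^2+c\alpha^2$. The derivative of $\mu\mapsto\mu/(\mu-z)$ has modulus at most $2/|\mu-z|^2$. Hence this function has supremum and total variation at most $C\psi(\alpha)$ on the set $\{\mu>1/2:|\mu-\theta|\ge1/T\}$.

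By (E5), and by (E2) with (17), it follows that
$$\|M_t^+\|_1\le Cmb^2\psi,\qquad|e_i^\top\Pi_tG_ty_t|\le C\Delta\psi.\tag{24}$$
For the eigenvalues $\mu\le1/2$, write
$$\frac1{\mu-z}=-\frac1z+\frac\mu{z(\mu-z)}.$$
Then (E4) and (17) give $|e_i^\top(I-\Pi_t)G_ty_t|\le C(\Delta+\omega\sigma)$. Altogether,
$$|e_i^\top G_ty_t|\le C(\Delta\psi+\omega\sigma).\tag{25}$$

### Step 4. Contour integration

Fix $i$, and define row vectors $\xi,\zeta\in\mathbb C^T$ by $\xi_t=e_i^\top Gy_t$ and $\zeta_t=e_i^\top G_ty_t$. Let $M^\pm$ be the $T\times T$ matrices whose $(s,t)$ entry is $(M_t^\pm)_{st}$ if $s\in B_t$, and zero otherwise. They inherit the bounds (19), (20) and (24).

Identity (18) gives $\zeta=\xi(I+M^-+M^+)$. Put $W=(I+M^-)^{-1}$. On the circle $|z|=\theta$,
$$\|\xi\|_\infty\le2\|\zeta\|_\infty,\qquad\xi=\zeta+\zeta(W-I)-\xi M^+W.\tag{26}$$
By (19), $W$ is analytic with $\|W\|_1\le2$ on $|z|\ge3/4$, and it equals $I$ at infinity. Cauchy's estimates give
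$$W-I=\sum_{j\ge1}z^{-j}W_j,\qquad\|W_j\|_1\le2(3/4)^j.$$

Write $\langle f\rangle=-\frac1{2\pi\mathrm i}\oint_{|z|=\theta}f(z)\,dz$. For $\mu\ge0$ with $\mu\ne\theta$, and for $j\ge1$,
$$\Big\langle\frac1{\mu-z}\Big\rangle=\mathbf 1\{\mu<\theta\},\qquad\Big\langle\frac{z^{-j}}{\mu-z}\Big\rangle=-\mu^{-j}\mathbf 1\{\mu>\theta\}.$$
In particular, $\langle\xi_t\rangle=Y_{it}-(Y_{>\sqrt\theta})_{it}$. We now integrate the three terms on the right of (26).

*First term.* We have $\langle\zeta_t\rangle=Y_{it}-e_i^\top\mathbf 1\{S_t>\theta\}y_t$. By (E3), this is within $C\Delta$ of $Y_{it}-X_{it}$.

*Second term.* For every $s$ and $j\ge1$, in terms of the eigenpairs of $S_s$,
$$\langle z^{-j}\zeta_s\rangle=-\sum_{\mu_k>\theta}\mu_k^{1-j}\,\frac{(e_i^\top\phi_k)(\phi_k^\top y_s)}{\mu_k}.$$
The weights $\mu_k^{1-j}$ are monotone in $k$ and lie in $[0,1]$. By (E2) and (17), the sum is at most $C\Delta$ in modulus. Hence
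$$\|\langle\zeta(W-I)\rangle\|_\infty\le C\Delta\sum_j\|W_j\|_1\le C\Delta.$$

*Third term.* By (25), (20), (24) and (8),
$$\|\langle\xi M^+W\rangle\|_\infty\le C\int_{-\pi}^\pi(\Delta\psi+\omega\sigma)\|M^+\|_1\,d\alpha\le C\epsilon\Delta+C\omega\sigma mb^2\ell\le C\Delta.$$

Together these give $|(Y_{>\sqrt\theta}-X)_{it}|\le C\Delta$. With (12), this proves Proposition 7. ∎

### Step 5. The selected threshold

Let $X'$ be as in (D), and put $Y'=X'+U$. Primes denote quantities computed from $Y'$. With probability at least $1-C/N-C\delta$, the conclusions of Proposition 7 hold for $Y'$, and $\|Y-Y'\|_F\le\sigma N^{-2}\le N^{-2}$. Work on this event.

By Weyl's inequality, $k_*=\#\{k:\gamma_k>1/2\}\le C\omega^2d$. If $k_*=0$, then $R\equiv0$. Otherwise, remove from $[1,2]$ all points within $1/(4k_*)$ of these $k_*$ eigenvalues. The remaining set has measure at least $1/2$, and the integral of $R$ over it is at most $Ck_*\log(2k_*)$. In either case,
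$$R(\hat\theta)\le C\omega^2d\ell\le T.$$

Next we check that $\hat\theta$ is admissible for $Y'$. Each term of $R'(\hat\theta)$ with $|\gamma_k'-\hat\theta|\ge1/4$ is at most $4$. For every other term, $\gamma_k>1/2$ and
$$|\gamma_k-\gamma_k'|\le4N^{-2}\le\tfrac12|\gamma_k-\hat\theta|.$$
Therefore $2+R'(\hat\theta)\le C\omega^2d\ell$. By (6), $\hat\theta$ is admissible for $Y'$ once $\epsilon$ is small. Proposition 7 gives
$$\big\|Y'_{>\sqrt{\hat\theta}}-X'\big\|_{\max}\le C\Delta.$$

All singular values of $Y$ and $Y'$ are at distance at least $c/T$ from $\sqrt{\hat\theta}$. Hence $f(y)=y\mathbf 1\{|y|>\sqrt{\hat\theta}\}$ is $CT$-Lipschitz on the union of the spectra of the symmetric dilations $\mathcal Y$ and $\mathcal Y'$. Expanding in their two eigenbases gives
$$\|f(\mathcal Y)-f(\mathcal Y')\|_F\le CT\|\mathcal Y-\mathcal Y'\|_F\le C\sigma/N\le C\Delta.$$
Since also $\|X-X'\|_F\le\Delta$, the triangle inequality proves Theorem 1. ∎

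## 5. Proofs of Theorem 2 and Corollary 3

We use one elementary observation. Let $k\ge2$ independent Gaussian variables have variances at least $v^2$. Each deviates from any prescribed value by at least $v\sqrt{\log k}$ with probability at least $ck^{-2/3}$. So at least one of them does, except with probability $e^{-ck^{1/3}}$.

*Proof of Theorem 2(a).* Given $Y$, the columns $x_t$ are independent Gaussian vectors with covariance $\sigma^2\Gamma(\Gamma+\sigma^2I)^{-1}$. Apply the observation, conditionally on $Y$, to a row in which the variance equals $\rho^2(\sigma^2)$. ∎

*Proof of Theorem 2(b).* Let $B\in\mathbb R^{p\times J}$ and $F\in\mathbb R^{T\times J}$ be independent standard Gaussian matrices, and put $X=\sigma n^{-1/2}BF^\top$. Given $B$, the columns of $X$ are i.i.d. $\mathcal N(0,\Gamma)$ with $\Gamma=\sigma^2BB^\top/n$. This defines a prior on $\Gamma$.

Since $C\ell\le J\le n/16$, the following hold except with probability $C/N$. All rows of $B$ and $F$ have squared norm in $[J/4,4J]$, and
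$$s_J(B)\ge\sqrt p/2,\qquad\|B\|\le2\sqrt p,\qquad\|F\|\le2\sqrt T.$$
The conditions on $B$ imply $\Gamma\in\mathcal H_J$.

Suppose that $n=T$, and reveal $F$ to the estimator. Given $(Y,F)$, the rows of $B$ are independent Gaussian vectors with covariance $(I+F^\top F/n)^{-1}$. When the conditions on $F$ hold, this covariance is at least $I/5$. The variables $X_{11},\dots,X_{p1}$ are then conditionally independent Gaussians with variances at least $\sigma^2J/(20n)$. Since $p\ge N/2$, the observation gives an error of at least $c\sigma\sqrt{J\ell/n}$, except with probability $C/N$. If $n=p$, exchange the roles of $B$ and $F$.

Thus every estimator has such an error with probability at least $1-C/N$ under the prior. The prior gives mass at least $1-C/N$ to $\mathcal H_J$, and the claim follows. ∎

*Proof of Corollary 3.* Here $\lambda/p\asymp\sigma^2/n$ and $\omega\asymp\sqrt\ell$. Let $P_\Gamma$ be the projector onto the range of $\Gamma$. From the definition of $\rho$,
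$$\rho^2(\lambda)\le\min\Big(\max_i\Gamma_{ii},\ \lambda\max_i(P_\Gamma)_{ii}\Big)\quad\text{for every }\lambda>0.\tag{27}$$

(a) By (5), $d(\lambda)=O(n^{1/\nu})$, so (6) holds for large $n$. The term $\sigma\sqrt{\ell/T}$ is $o(n^{-(\nu-1)/(2\nu)})$, and Theorem 1 gives the upper bound.

For the lower bound, (27) shows that every $\Gamma\in\mathcal H_J$ satisfies
$$\rho^2(\lambda)\le16J\min(\sigma^2/n,\lambda/p)\le16J(\sigma^2/n)^{1/\nu}(\lambda/p)^{1-1/\nu}$$
for every $\lambda>0$. Hence $\mathcal H_J\subset\mathcal G(\nu,A)$ for $J=\lfloor A(n/\sigma^2)^{1/\nu}/16\rfloor$. For large $n$ this $J$ lies in $[C\ell,n/16]$, and Theorem 2(b) gives the matching rate.

(b) We have $d(\lambda)\le L+1$, and (27) gives $\rho^2(\lambda)=O(L/n)$. Apply Theorem 1 for the upper bound and Theorem 2(b) with $J=L$ for the lower bound. When $L\ge C\ell$, the term $\ell/\sqrt T$ is dominated by $\sqrt{L\ell/n}$.

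(c) Here we may take $m=1$, and $\sigma^2\le\lambda=O(\sigma^2)$. Therefore $d(\lambda)\le d(\sigma^2)$ and $\rho^2(\lambda)\le(\lambda/\sigma^2)\rho^2(\sigma^2)$. Since $\ell\asymp\log T$, the result follows from Theorems 1 and 2(a). ∎
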